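\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Locally potentially equivalent representations]{On the monodromy
group of a pair of locally potentially equivalent Galois representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\rho_1,\rho_2$ be semisimple $\ell$-adic representations of the Galois
group of a global field, locally potentially equivalent on a set of places of
positive upper density. Patankar and Rajan described all such pairs for which
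$\rho_1$ has connected algebraic monodromy group. We give a short proof of
their theorem, by showing that the monodromy group of the pair is the direct
product of that of $\rho_1$ and a finite extension of a torus. As a result,
their tensor decomposition of $\rho_2$ already holds over the ground field.
Their criteria for potential equivalence follow in a few lines.
\end{abstract}

\maketitle

\section{Introduction}

One calls two linear representations of a group \emph{potentially equivalent}
when some subgroup of finite index does not distinguish them. This note gives
a simpler proof of a theorem of Patankar and Rajan \cite{PR2}, which measures
how far this property of Galois representations can be detected locally.

Let $K$ be a global field with absolute Galois group $G_K$, and let $F$ be a
finite extension of $\Q_\ell$. The \emph{algebraic monodromy group} of a
continuous representation $\rho:G_K\to GL_n(F)$ is the Zariski closure of its
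image. We write $G^0$ for the identity component of an algebraic group $G$,
and call $G$ reductive if $G^0$ is. For a finite place $v$, let $Nv$ be its
norm and $\sigma_v\in G_K$ a Frobenius element at a chosen place of the
separable closure above $v$. If $\pi_K(x)$ counts the finite places of norm
at most $x$, the upper density of a set $T$ of places is
\[
 ud(T)=\limsup_{x\to\infty}\ \#\{v\in T\mid Nv\le x\}/\pi_K(x).
\]

Suppose $\rho_1,\rho_2$ are semisimple and $\rho_1$ has connected monodromy
group. Rajan \cite{Ra} showed that they are potentially equivalent if their
Frobenius traces agree on a set of positive upper density. In \cite{PR1} the
same conclusion was asserted when only suitable powers of the Frobenius
elements are conjugate. This holds for elliptic curves without complex
multiplication \cite{KPR}, but Serre observed that it fails in general. The
obstruction is the following (see \cite[Examples 1.1--1.3]{PR2}).

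\begin{example}\label{ex:torus}
Let $Z$ be a torus and $\langle J\rangle$ a finite cyclic group acting on $Z$
with finitely many fixed points. Form the group $Z\rtimes\langle J\rangle$.
The endomorphism $z\mapsto zJz^{-1}J^{-1}$ of $Z$ has finite kernel, so it is
surjective over an algebraic closure. Thus every element of the coset $ZJ$ is
conjugate to $J$, and has the same finite order. On this coset, a fixed power
of every element acts trivially in every representation.
\end{example}

\begin{example}\label{ex:cm}
Take an elliptic curve over $\Q$ with complex multiplication by a quadratic
field $k$. Let $\rho_2$ be the action of $G_\Q$ on the plane of
$k$-antilinear endomorphisms of its rational $\ell$-adic Tate module. The
monodromy group is $Z\rtimes\Z/2\Z$, where $Z$ is the norm one torus of
$k\otimes\Q_\ell$, acted on by inversion. So $\rho_2$ has infinite image,
although $\rho_2(\sigma_p)^2=1$ for almost all primes $p$ inert in $k$.
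\end{example}

\subsection{Theorems}
The theorem of Patankar and Rajan says that, up to sums and twists, Example
\ref{ex:torus} is the only obstruction. We state its two versions
\cite[Theorems 1.1 and 1.2]{PR2} together, with a somewhat stronger
conclusion.

\begin{theorem}\label{thm:main}
Let $\rho_1,\rho_2:G_K\to GL_n(F)$ be continuous semisimple representations,
unramified outside a set $S$ of density zero which contains the archimedean
places. Let $T$ be a set of places outside $S$ with $ud(T)>0$. Assume
\textbf{H1}, and one of \textbf{H2} and \textbf{H2}$'$:
\begin{description}
\item[H1] The monodromy group $G_1$ of $\rho_1$ is connected.
\item[H2] For every $v\in T$ there is $m_v\ge1$ such that
$\rho_1(\sigma_v)^{m_v}$ is conjugate to $\rho_2(\sigma_v)^{m_v}$.
\item[H2$'$] There is $m\ge1$ such that
$\Tr(\rho_1(\sigma_v)^m)=\Tr(\rho_2(\sigma_v)^m)$ for every $v\in T$.
\end{description}
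Let $E/F$ be a finite extension over which
$\rho_1\simeq\bigoplus_{i=1}^t r_i\otimes\rho'_{1,i}$, where the $r_i$ are
absolutely irreducible and pairwise non-isomorphic, and $\rho'_{1,i}$ is
trivial of dimension $d_i$.

Then there are continuous representations $\rho'_{2,i}:G_K\to GL_{d_i}(E)$,
a finite separable extension $L/K$, and a set $T_L$ of places of $L$ above
$T$ with $ud(T_L)>0$, such that:
\begin{enumerate}
\item As representations of $G_K$ over $E$,
\[ \rho_2\simeq\bigoplus_{i=1}^t r_i\otimes\rho'_{2,i}. \]
The summands and their factors are semisimple, also on $G_L$.
\item There is a group $Z\rtimes\langle J\rangle$ as in Example
\ref{ex:torus}, defined over $F$, such that each $\rho'_{2,i}|_{G_L}$ factors
as
\[ G_L\to (Z\rtimes\langle J\rangle)(E)\to GL_{d_i}(E), \]
the first map being continuous and the second algebraic.
\item For all $i$ and all $w\in T_L$ we have
$\rho'_{2,i}(\sigma_w)^m=1=\rho'_{1,i}(\sigma_w)^m$. Here $m$ is the given
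integer under \textbf{H2}$'$, and depends only on $n$ and $F$ under
\textbf{H2}.
\item The restrictions of $r_i$ and $\rho'_{2,i}$ to $G_L$ are isomorphic
only if both are trivial.
\end{enumerate}
\end{theorem}

In \cite{PR2} the decomposition (1) is obtained on $G_L$ only. Part (3)
contains both the local potential equivalence proved there under
\textbf{H2} and the equality of traces proved under \textbf{H2}$'$. Two
points of wording need comment.

\begin{remark}
In \cite{PR2} the set $T_L$ is said to have positive density. For a set lying
above $T$ this has to mean upper density, since one may take $\rho_1=\rho_2$
and $T$ of lower density zero. We in fact prove (3) on a Chebotarev set of
positive Dirichlet density, and $T_L$ is the part of that set lying above
$T$.
\end{remark}

\begin{remark}
The tori in \cite[Example 1.3]{PR2} are split. Our $Z$ splits over $E$ once
$E$ is large enough, and the proof in \cite{PR2} also enlarges the
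coefficient field. This is unavoidable: if $\ell$ is inert in $k$ in Example
\ref{ex:cm}, then no open subgroup of $G_\Q$ acts diagonalizably over
$\Q_\ell$.
\end{remark}

\subsection{Potential equivalence}
The same argument yields the criteria of \cite[Theorem 1.3]{PR2}.

\begin{theorem}\label{thm:appln}
Keep the hypotheses of Theorem \ref{thm:main}, and let $G_2$ be the monodromy
group of $\rho_2$. Each of the following implies that $\rho_1$ and $\rho_2$
are potentially equivalent:
\begin{enumerate}
\item $\rho_1$ is absolutely irreducible;
\item $G_2$ is connected;
\item $G_1$ and $G_2^0$ have the same rank;
\item the commutant of $\rho_2$ does not grow on restriction to open
subgroups of $G_K$.
\end{enumerate}
In case (1), $\rho_2\simeq\rho_1\otimes\chi$ for a character
$\chi:G_K\to F^*$ of finite order.
\end{theorem}

\subsection{Outline of the proof}
Let $G\subset GL_n\times GL_n$ be the monodromy group of
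$\rho=(\rho_1,\rho_2)$, with projections $p_1,p_2$, and let $N=\ker p_1$. We
start as in \cite{Ra,PR2}. The Chebotarev theorem gives a component of $G$ on
which $\Tr p_1(g^m)=\Tr p_2(g^m)$, and this component contains an element
$J\in N$ with $J^m=1$. The idea of testing the trace identity on elements
commuting with $J$ is also taken from \cite{PR2}.

The new step is to test it on the connected centralizer $H$ of the whole of
$N$. We find that $p_1$ and $p_2$ are equivalent on $H$. They therefore have
the same kernel on $H$, and this forces $H\cap N=1$ and
\[ G=H\times N. \]
The $r_i$ are then representations of the first factor, and the $\rho'_{2,i}$
are their multiplicity spaces, on which the second factor acts. The same
test, applied inside a maximal torus of $N$, shows that $N^0$ is a torus.

The proof in \cite{PR2}, the only earlier one known to us, passes to a
compact form of $G$ and derives a twisted trace identity. It splits the centre
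of $G^0$ under $J$, and treats the derived group by the fixed point theorem
of Borel and Mostow \cite{BM}. This gives a product decomposition up to
isogeny of a subgroup of finite index in $G$. The trace identity then has to
be separated into isotypical parts, and the Galois representation has to be
lifted through the isogeny. These steps are not needed here. All that remains
of the fixed point theorem is the familiar remark that an automorphism
preserving a Borel pair fixes the sum of the positive coroots; see \cite{St}
for the general theory of such automorphisms.

\section{Algebraic formulation of Theorem \ref{thm:main}}

\subsection{A common exponent}\label{sec:exponent}
We recall why \textbf{H2} implies \textbf{H2}$'$ (see \cite{PR1,PR2,DR}). The
field $F$ has finitely many extensions of degree at most $n$ in $\bar F$.
Their compositum is a local field, so it contains a finite number $m$ of
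roots of unity. Under \textbf{H2}, the eigenvalues $\alpha_j$ of
$\rho_1(\sigma_v)$ and $\beta_j$ of $\rho_2(\sigma_v)$ can be ordered so that
each $\alpha_j/\beta_j$ is a root of unity. It lies in the compositum, whence
$\alpha_j^m=\beta_j^m$. From now on we assume \textbf{H2}$'$.

\subsection{Passing to a component of the monodromy group}\label{sec:component}
As in \cite{PR2}, the arithmetic input is the algebraic Chebotarev theorem of
Serre \cite[\S6]{Se} and Rajan \cite[Theorem 3]{Ra}. We use it in the
following form.

\begin{theorem}\label{thm:cheb}
Let $\rho$ be a continuous representation of $G_K$ over $F$ with monodromy
group $G$, and let $f\in F[G]$ be invariant under conjugation. Let $Y$ be the
set of $\gamma\in\rho(G_K)$ such that $f(\gamma)=0$ but $f$ does not vanish
identically on $\gamma G^0$. Then the unramified places $v$ with
$\rho(\sigma_v)\in Y$ have density zero.
\end{theorem}

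Since we allow infinite ramification, and count places by norm in function
fields too, a proof is supplied in Section \ref{sec:cheb}.

Apply the theorem to $\rho=(\rho_1,\rho_2)$, whose monodromy group $G$ is
reductive by semisimplicity, and to the function defining
\[ X_m=\{g\in G\mid \Tr p_1(g^m)=\Tr p_2(g^m)\}. \]
We obtain a subset $T_0\subset T$, with $T\setminus T_0$ of density zero,
such that
\begin{equation}\label{eq:component}
 \rho(\sigma_v)G^0\subset X_m\qquad\text{for all } v\in T_0.
\end{equation}

\subsection{Algebraic analogue of Theorem \ref{thm:main}}

\begin{theorem}\label{thm:alg}
Let $G\subset GL_n\times GL_n$ be a reductive group over a field $F$ of
characteristic zero, with $p_1(G)$ connected. Put $N=\ker p_1$ and $Z=N^0$,
and let $H$ be the identity component of the centralizer of $N$ in $G$.
Suppose that a component $C$ of $G$ is contained in $X_m$. Then:
\begin{enumerate}
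\item $G=H\times N$, and $p_1|_H\simeq p_2|_H$ over $\bar F$.
\item $Z$ is a torus. Every $y\in C\cap N$ satisfies $y^m=1$ and has finite
centralizer in $Z$.
\end{enumerate}
\end{theorem}

We use only textbook facts on algebraic groups in characteristic zero
\cite{Hu}. In particular, representations of reductive groups are semisimple,
and so are determined by their traces. Also, for $k\ge1$ the $k$-th powers
are dense in a connected group, because the power map has differential $k$ at
the identity.

\begin{proof}
The groups $N$, $Z$ and $H$ are defined over $F$, so we may work over
$\bar F$. They are normal in $G$, hence reductive.

\smallskip
\emph{Step 1: $G=HN$.}
Write $\Lie G=\Lie N\oplus\mathfrak c$ as $N$-modules. Conjugation by $N$ is
trivial on $G/N$, hence on $\mathfrak c\simeq\Lie(G/N)$. Therefore
$\mathfrak c\subset(\Lie G)^N=\Lie H$. As $G/N=p_1(G)$ is connected, $H$ maps
onto it. Since $H$ is connected, it also follows that $C$ meets $N$.

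\smallskip
\emph{Step 2: an element $J$ with $J^m=1$.}
Let $D\subset B$ be a maximal torus and a Borel subgroup of $Z$. All such
pairs are conjugate under $Z$, so some $y\in C\cap N$ normalizes $D$ and $B$.
The Zariski closure $M$ of $\langle y\rangle$ is commutative, so $M^0$ is
divisible. Choose $k\ge1$ with $y^k\in M^0$, and then $u\in M^0$ with
$u^k=y^k$. The element $J=yu^{-1}$ has finite order, lies in $C\cap N$, and
normalizes $D$ and $B$. Now
\[ \Tr p_2(J^m)=\Tr p_1(J^m)=n. \]
A sum of $n$ roots of unity equals $n$ only if each of them is $1$. Hence
$J^m=1$.

\smallskip
\emph{Step 3: subgroups commuting with $J$.}
Let $A\subset G$ be a connected reductive subgroup centralized by $J$. For
$a\in A$ we have $aJ\in C$ and $(aJ)^m=a^m$. So $\Tr p_1$ and $\Tr p_2$ agree
on the $m$-th powers in $A$, and by density on $A$. Thus $p_1|_A$ and
$p_2|_A$ are equivalent, and have the same kernel. Since $(p_1,p_2)$ is
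injective, this kernel is trivial. We have shown that
\begin{equation}\label{eq:test}
 p_1|_A\simeq p_2|_A\qquad\text{and}\qquad A\cap N=1.
\end{equation}
Taking $A=H$ and using Step 1, we get Part (1).

\smallskip
\emph{Step 4: the torus.}
Let $D^J$ be the centralizer of $J$ in $D$, and take $A=(D^J)^0\subset N$ in
\eqref{eq:test}. It follows that $D^J$ is finite. The element $J$ permutes
the positive coroots of $(Z,B,D)$. Their sum $\lambda$ is thus a cocharacter
with values in $D^J$, so $\lambda=0$. But $\langle\alpha,\lambda\rangle=2$
for every simple root $\alpha$. Hence there are no roots, and $Z=D$.

By Part (1), $C\cap N=ZJ$. The endomorphism $z\mapsto zJz^{-1}J^{-1}$ of $Z$
has finite kernel and so is surjective. Thus every element of $ZJ$ is
conjugate to $J$ under $Z$, and Part (2) follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:cheb}}\label{sec:cheb}
This section follows the method of \cite{Se}, and can be skipped by a reader
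who takes the algebraic Chebotarev theorem as known.

The group $\Gamma=\rho(G_K)$ is a compact $\ell$-adic Lie group, $f$ is
analytic on it, and $Y$ is closed and stable under conjugation. The Zariski
closure of an open subgroup of $\Gamma$ contains $G^0$, so the germ of $f$ at
any point of $Y$ is non-zero. The zeros of a non-zero convergent power series
on $\Z_\ell^s$ form a null set, by the theorems of Strassmann and Fubini.
Hence $\mu(Y)=0$, where $\mu$ is the Haar probability measure of $\Gamma$.

Let $V$ run through the open normal subgroups of $\Gamma$. If $K$ is a number
field, the Chebotarev theorem for $\Gamma/V$ bounds the upper density in
question by $\mu(YV)$. This tends to $\mu(Y)=0$, and we are done.

Let $K$ be a function field with constant field $\F_q$, and put
$\Delta=\rho(G_{K\bar\F_q})$. The quotient $\Gamma/\Delta$ has a topological
generator $\varphi$ such that $\rho(\sigma_v)$ maps to $\varphi^{\deg v}$.
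Let $\mu_c$ be the $\Delta$-invariant probability measure on a coset
$c\in\Gamma/\Delta$. The Chebotarev theorem \cite[\S6.4]{FJ} now reads as
follows: if $\Omega$ is a conjugation-stable union of cosets of $V$, the
proportion of places of degree $e$ with Frobenius class in $\Omega/V$ is
$\mu_{\varphi^e}(\Omega)+o(1)$ as $e\to\infty$.

Call a closed set $Y'\subset\Gamma$ \emph{thin} if $\mu_c(Y')=0$ for all $c$.
In that case the continuous functions $c\mapsto\mu_c(Y'V)$ decrease to zero
as $V$ shrinks, and do so uniformly by Dini's theorem. Taking for $\Omega$
the largest conjugation-stable subset of $Y'V$, we see that the places whose
Frobenius class is contained in $Y'$ have density zero.

If $\Delta$ is open, then $Y$ is thin. Otherwise $\varphi$ has infinite order
and $\Gamma/\Delta$ has dimension one. Around $\gamma\in Y$ choose analytic
coordinates $(x_0,x)$, centred at $\gamma$, in which the cosets of $\Delta$
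are the slices $x_0=\text{constant}$. Write $f=x_0^af_1(x_0,x)$ with
$f_1(0,x)\ne0$ as a power series. For all small $x_0$ the series
$f_1(x_0,\cdot)$ is non-zero, so the zeros of $f_1$ in a small compact
neighbourhood of $\gamma$ form a thin set. By compactness, $Y$ is covered by
a thin set and finitely many cosets of $\Delta$. Each of these cosets meets
the Frobenius classes of places of at most one degree, hence of finitely many
places. This completes the proof. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

By \eqref{eq:component}, Theorem \ref{thm:alg} applies to the monodromy group
$G$ of $\rho=(\rho_1,\rho_2)$. Thus $G=H\times N$ over $F$. Let
$\eta:G_K\to N(F)$ be the component of $\rho$ in $N$.

\subsection{Parts (1) and (4)}
By Zariski density, $r_i=R_i\circ\rho$ for a subrepresentation $R_i$ of $p_1$
over $E$. The $R_i$ are trivial on $N$, so they remain absolutely irreducible
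and pairwise non-isomorphic on $H$. Put
\[ W_i=\Hom_H(R_i,\,p_2\otimes_F E). \]
The group $N$ acts on $W_i$ through $p_2$, and we let $H$ act trivially. Since
$p_2|_H\simeq p_1|_H$ over $\bar F$, we have $\dim W_i=d_i$, and evaluation
\[ \bigoplus_{i=1}^t R_i\otimes W_i\longrightarrow p_2\otimes_F E \]
is an isomorphism of representations of $H\times N$. Composing with $\rho$,
and letting $\rho'_{2,i}$ be the action of $G_K$ on $W_i$, we get the
decomposition in (1).

For any finite separable extension $L/K$, the Zariski closure of $\rho(G_L)$
contains $G^0$. It is therefore reductive, which gives the semisimplicity in
(1). Moreover, a $G_L$-isomorphism between $R_i$ and $W_i$ must be
$H$-equivariant. If one exists, then $R_i$ is trivial on $H$ as well as on
$N$, so $r_i$ is trivial. This proves (4).

\subsection{Parts (2) and (3)}
The compact group $\eta(G_K)$ has a torsion-free open normal subgroup
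$U\subset Z(F)$. For instance, take its intersection with $Z(F)$ and with a
sufficiently deep principal congruence subgroup of a stable lattice. As $U$
has finite index, there is a set $T'\subset T_0$ with $ud(T')>0$ such that
the elements $\eta(\sigma_v)$, $v\in T'$, lie in a single coset of $U$.
Choose $v_0\in T'$ and put $J=\eta(\sigma_{v_0})$, so that this coset is
$UJ$.

Since $H$ is connected, $ZJ$ is contained in the component
$\rho(\sigma_{v_0})G^0\subset X_m$. By Theorem \ref{thm:alg}(2),
\begin{equation}\label{eq:J}
 Z^J\ \text{is finite},\qquad\text{and}\qquad y^m=1\ \text{ for all }y\in ZJ.
\end{equation}
Define $L$ by $G_L=\eta^{-1}(U\cdot\langle J\rangle)$. The torsion-free group
$U$ meets the finite group $\langle J\rangle$ trivially. Hence
\[ \eta(G_L)=U\rtimes\langle J\rangle\subset Z(F)\rtimes\langle J\rangle. \]
Composing with the algebraic homomorphisms
$Z\rtimes\langle J\rangle\to N\to GL(W_i)$ gives $\rho'_{2,i}|_{G_L}$. This
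proves (2).

Consider the places $w$ of $L$, not above $S$, with $\eta(\sigma_w)\in UJ$.
They have Dirichlet density $1/|\langle J\rangle|$ by the Chebotarev theorem,
and (3) holds at all of them by \eqref{eq:J}. Let $T_L$ consist of those
which lie above $T$.

For $v\in T'$, the group $G_L$ contains $\sigma_v$ and the inertia group at
the chosen place above $v$, hence the whole decomposition group. The
corresponding place $w$ of $L$ thus has $Nw=Nv$ and Frobenius element
$\sigma_v$, so $w\in T_L$. Since $\pi_L(x)\le[L:K]\,\pi_K(x)$, we conclude
that
\[ ud(T_L)\ge ud(T')/[L:K]>0. \]
This finishes the proof of Theorem \ref{thm:main}. \qed

\begin{remark}
Theorem \ref{thm:alg}(2) gives $\eta(\sigma_v)^m=1$ for every $v\in T_0$. By
(1), $\rho_1(\sigma_v)^m$ and $\rho_2(\sigma_v)^m$ are then conjugate. So in
the presence of \textbf{H1}, the hypotheses \textbf{H2} and \textbf{H2}$'$
are equivalent up to removing a set of density zero from $T$.
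\end{remark}

\section{Proof of Theorem \ref{thm:appln}}

We keep the notation of Section \ref{sec:proof}. It is enough to show that
$Z=1$, for then $\ker\eta$ is open, and $\rho_1\simeq\rho_2$ on it by Theorem
\ref{thm:main}(1). By \eqref{eq:J}, $Z=1$ as soon as $J$ centralizes $Z$.
Note that $p_2$ is faithful on $N$ and on $H$.

(1) Here we may take $E=F$, and $t=d_1=1$. The group $N$ acts faithfully on
the line $W_1$, so it is commutative and $Z=1$. The required character is
$\chi=\rho'_{2,1}$.

(2) If $G_2$ is connected, every open subgroup of $G_K$ has Zariski dense
image in it. So this is a special case of (4).

(3) Suppose $p_2(hz)=1$ with $h\in H$ and $z\in Z$. Then
$p_2(z)=p_2(h)^{-1}$ commutes with $p_2(J)$. So $z$ lies in the finite group
$Z^J$, and it determines $h$. Hence $p_2:H\times Z\to G_2^0$ is an isogeny.
As $H\simeq G_1$, the ranks of $G_2^0$ and $G_1$ differ by $\dim Z$.

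(4) The torus $Z$ is central in $G^0=H\times Z$. Thus $p_2(Z)$ commutes with
the restriction of $\rho_2$ to the open subgroup $\rho^{-1}(G^0(F))$.
Commutants are compatible with extension of scalars, so by hypothesis
$p_2(Z)$ commutes with $\rho_2(G_K)$, and hence with $p_2(G)$. Therefore $J$
centralizes $Z$. \qed

\end{document}
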